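\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\hex}{\operatorname{hex}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
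\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathcal R}
\renewcommand{\S}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Hb}{\overline{H}}

\begin{document}

\title[Categories of fractions without rigidity]{Module categories as
categories of fractions, without rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the objects $T$ of a Hom-finite triangulated category $\C$ with Serre
duality for which $\Hom_{\C}(T,-)$ exhibits $\module\End_{\C}(T)^{\op}$ as a
category of left and right fractions of a quotient of $\C$. They are those for
which all left and all right $\End_{\C}(T)$-submodules of $\Ext^1(T,T)$ are
projective. The theorem of Buan and Marsh is the case $\Ext^1(T,T)=0$. We show
that the particular quotient they use gives the module category exactly when it
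is preabelian, and exactly when every radical morphism $T\to\Sigma T$ is zero.
For an arbitrary cotorsion pair, we show that their construction gives the
category of finitely presented half exact functors.
\end{abstract}


\maketitle

\section*{Introduction}

Let $\C$ be a triangulated category over a field $k$, with suspension $\Sigma$.
For the moment, assume that $\C$ is skeletally small, Hom-finite and
Krull-Schmidt, and that it has Serre duality. An object $T$ gives an algebra
$\Gamma=\End_{\C}(T)^{\op}$ and a functor
$H=\Hom_{\C}(T,-)\colon\C\to\module\Gamma$. Write $\X_T$ for the class of
objects annihilated by $H$. Suppose that $T$ is \emph{rigid}, i.e.\
$\Ext^1(T,T)=0$. Buan and Marsh~\cite{bm2} proved that $\C/\X_T$ is then
preabelian, that its class $\R$ of regular (i.e.\ monic and epic) morphisms
admits a calculus of left and right fractions, and that
$$(\C/\X_T)_{\R}\simeq\module\Gamma.$$
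For a cluster-tilting object the localisation step is not needed;
see Koenig-Zhu~\cite{kz}.

This theorem has been extended in several directions.
Beligiannis~\cite{bel} replaced $T$ by a contravariantly finite rigid
subcategory. Nakaoka~\cite{nak}, Shah~\cite{shah} and Hassoun-Shah~\cite{hs}
studied $\C/\X_T$ as the heart of a twin cotorsion pair, and Ogawa~\cite{og1}
obtained the heart of a cotorsion pair in the same two steps.
In~\cite{og2}, Ogawa showed that the calculus of fractions exists for the
quotient by any extension-closed subcategory, and that the localisation is
extriangulated. His criterion for this structure to be exact, when applied to
$\X_T$, again forces $T$ to be rigid. Non-rigid objects were considered by
Grimeland-Jacobsen~\cite{gj}, who characterised the case in which $H$ is full
and dense.

Our aim is to drop rigidity and find the exact range of the theorem.
We first replace $\X_T$ by the ideal $\G_T$ of all \emph{morphisms}
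annihilated by $H$. For rigid $T$ this does not change the quotient.
Call a module \emph{hereditary} if all of its submodules, including itself,
are projective. Our main result is the following.

\begin{thmA}
For any object $T$ of $\C$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Ext^1(T,T)$ is hereditary as a left $\End_{\C}(T)$-module.
\item[(b)] The class $\R$ of regular morphisms in $\C/\G_T$ admits a calculus
of right fractions, and $H$ induces an equivalence
$$(\C/\G_T)_{\R}\simeq\module\End_{\C}(T)^{\op}.$$
\item[(c)] For some ideal $\I$ of $\C$ and some class $\R'$ in $\C/\I$
admitting a calculus of right fractions, $H$ induces an equivalence
$(\C/\I)_{\R'}\simeq\module\End_{\C}(T)^{\op}$.
\end{enumerate}
The same holds with the words `left' and `right' interchanged.
\end{thmA}

Thus $\Ext^1(T,T)$ need only be hereditary on both sides, rather than zero.
By (c), no other choice of quotient or of denominators allows a weaker
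hypothesis. The category $\C/\G_T$ can fail to be preabelian in this situation,
so we cannot use Rump's theory of integral categories~\cite{rump}, on
which~\cite{bm2} rests. We construct the fractions directly.

Next we find the exact range of the theorem for the original quotient.

\begin{thmB}
For any object $T$ of $\C$, the following are equivalent, where $\R$ now denotes
the class of regular morphisms in $\C/\X_T$.
\begin{enumerate}
\item[(a)] Every radical morphism $T\to\Sigma T$ is zero.
\item[(b)] $\C/\X_T$ is preabelian.
\item[(c)] $\C/\X_T$ is integral.
\item[(d)] $(\C/\X_T)_{\R}$ is abelian.
\item[(e)] $\R$ admits a calculus of left and right fractions, and $H$ induces
an equivalence $(\C/\X_T)_{\R}\simeq\module\End_{\C}(T)^{\op}$.
\end{enumerate}
\end{thmB}

In~\cite[Sect.\ 6]{bm2}, Buan and Marsh considered the quotient $\C/\V$ for a
cotorsion pair $(\T,\V)$, and gave examples in which it is not preabelian.
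Our proof of Theorem~B shows that it has cokernels precisely when
$\rad(\T,\Sigma\T)=0$. Even when this fails, the localisation can be identified.
Here neither Hom-finiteness nor Serre duality is needed.

\begin{thmC}
Let $(\T,\V)$ be any cotorsion pair in a skeletally small Krull-Schmidt
triangulated category $\C$. The regular morphisms in $\C/\V$ admit a calculus of
left and right fractions, and the localisation of $\C/\V$ at them is equivalent
to the category of finitely presented half exact functors on $\T$.
\end{thmC}

The first assertion is a case of Ogawa's result~\cite{og2}; our contribution is
the second. If $\T$ is rigid, then every additive functor on $\T$ is half exact,
and we recover the equivalences of~\cite{bm2} and~\cite{bel}.

Section~\ref{s:notation} fixes notation, and Section~\ref{s:localisation}
collects some general facts about localisation. In Section~\ref{s:properties},
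we study $\C/\G_T$ and relate hereditary modules to a condition from~\cite{gj}.
In Section~\ref{s:main}, we prove Theorem~A and give examples. Theorem~C is
proved in Section~\ref{s:cotorsion}, and Theorem~B in
Section~\ref{s:preabelian}. In Section~\ref{s:functor}, we ask when $H$ itself
is a localisation functor, as it is in the rigid case~\cite{bm1}. We give a
necessary condition for all $T$, and prove it sufficient for two classes of
objects.

\section{Notation}\label{s:notation}

From now on, $\C$ is any skeletally small triangulated category; further
assumptions are stated where they are used. Subcategories are full, additive and
closed under isomorphisms and direct summands. We put
$\Ext^1(X,Y)=\Hom_{\C}(X,\Sigma Y)$.

Fix a contravariantly finite subcategory $\T$ of $\C$. It has weak kernels, so
the category $\module\T$ of finitely presented contravariant additive functors
from $\T$ to abelian groups is abelian, with exactness computed objectwise.
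We have a homological functor
$$H\colon\C\to\module\T,\qquad HX=\Hom_{\C}(-,X)|_{\T}.$$
By Yoneda's Lemma, $H$ gives bijections
\begin{equation}\label{e:yoneda}
\Hom_{\C}(T',X)\simeq\Hom(HT',HX)\qquad(T'\in\T,\ X\in\C).
\end{equation}
Let $\X$ be the subcategory of objects $X$ with $HX=0$, and $\G$ the ideal of
morphisms $f$ with $Hf=0$. If $\C\to\D$ is a given functor, we say that
$H$ \emph{induces} a functor $\D\to\module\T$ if the composite is isomorphic
to $H$.

By the \emph{finite case} we mean the case where $\C$ is a Hom-finite
Krull-Schmidt $k$-category and $\T=\add T$ for an object $T$. We then set
$$\Lambda=\End_{\C}(T),\qquad\Gamma=\Lambda^{\op},\qquad E=\Ext^1(T,T),$$
so that $\module\T=\module\Gamma$, $\X=\X_T$ and $\G=\G_T$. The
$\Lambda$-bimodule structure of $E$ is
$\lambda e\mu=\Sigma\lambda\circ e\circ\mu$.

A morphism $g\colon A\to B$ is \emph{radical} if $1-gz$ is invertible for all
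$z\colon B\to A$. Such morphisms form an ideal, denoted $\rad$. A morphism $f$
is \emph{right minimal} if $fy=f$ implies that $y$ is invertible; left
minimality is dual. The following is standard.

\begin{lemma}\label{l:minimal}
\begin{enumerate}
\item[(a)] If $f$ is right minimal and $fg=0$, then $g$ is radical.
\item[(b)] If $A\to B\xrightarrow{b}Z\xrightarrow{\varepsilon}\Sigma A$ is a
triangle with $\varepsilon$ radical, then $b$ is left minimal.
\item[(c)] If $\C$ is Krull-Schmidt, every morphism becomes right minimal after
removing from its domain a direct summand on which it vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $f(1-gz)=f$. For (b), if $yb=b$ then $1-y$ factors through
$\varepsilon$, so $y$ is invertible. For (c), let $f$ have domain $A$. The right
ideal $\{g\mid fg=0\}$ of the semiperfect ring $\End_{\C}(A)$ either lies in the
radical or contains a non-zero idempotent. In the first case $f$ is right
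minimal. In the second we remove a summand and use induction.
\end{proof}

\begin{remark}\label{r:duality}
Suppose that $\C$ is Hom-finite over $k$ with a Serre functor $\nu$, and that
$\T$ is functorially finite. Then $\nu\T$ is contravariantly finite in
$\C^{\op}$. Since $\Hom_{\C}(-,\nu T')\simeq D\Hom_{\C}(T',-)$, where
$D=\Hom_k(-,k)$, the pair $(\C^{\op},\nu\T)$ gives the functor $DH$ in place of
$H$, and the same $\X$ and $\G$. We also have
$$\Ext^1_{\C^{\op}}(\nu T',\nu T'')=\Hom_{\C}(\Sigma^{-1}\nu T'',\nu T')
\simeq\Hom_{\C}(T'',\Sigma T'),$$
compatibly with radicals. In the finite case, this identifies the left
$\End_{\C^{\op}}(\nu T)$-module $\Ext^1_{\C^{\op}}(\nu T,\nu T)$ with the right
$\Lambda$-module $E$.
\end{remark}

\section{Localisation}\label{s:localisation}

Let $\D$ be a skeletally small category, $\R$ a class of morphisms, and
$L\colon\D\to\D_{\R}$ the Gabriel-Zisman localisation. Following
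\cite[I.2]{gz}, $\R$ admits a \emph{calculus of right fractions} if:
\begin{enumerate}
\item[(RF1)] $\R$ contains the identities and is closed under composition;
\item[(RF2)] if $g$ and $s\in\R$ have the same codomain, then $gr=sf$ for some
$f$ and some $r\in\R$;
\item[(RF3)] if $sf=sf'$ with $s\in\R$, then $fr=f'r$ for some $r\in\R$.
\end{enumerate}
In this case each morphism of $\D_{\R}$ is a right fraction $L(f)L(r)^{-1}$ with
$r\in\R$, and two parallel morphisms have a common denominator $r$. Left
fractions are dual.

We need three general lemmas. The first is well known, and does not assume a
calculus of fractions.

\begin{lemma}\label{l:general}
\begin{enumerate}
\item[(a)] For functors $F,F'$ on $\D_{\R}$, every natural transformation
$FL\to F'L$ is also a natural transformation $F\to F'$.
\item[(b)] If $\Hom_{\D}(U,-)$ inverts $\R$, then $L$ gives bijections
$\Hom_{\D}(U,Y)\to\Hom_{\D_{\R}}(U,Y)$ for all $Y$.
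\item[(c)] If $\D$ is additive, and $\R$ contains the identities and is closed
under finite direct sums, then $\D_{\R}$ and $L$ are additive.
\end{enumerate}
\end{lemma}

\begin{proof}
Naturality for an isomorphism implies naturality for its inverse, which gives
(a). For (b), write $\Hom_{\D}(U,-)=FL$. By (a), $L$ defines a natural
transformation $F\to\Hom_{\D_{\R}}(U,-)$, and $w\mapsto F(w)(1_U)$ is its
inverse. For (c), the zero object is preserved, by (b) and its dual. We have
$(\D\times\D)_{\R\times\R}=\D_{\R}\times\D_{\R}$, so the direct sum and diagonal
functors descend to the localisations, together with both adjunctions between
them. Hence $\D_{\R}$ has biproducts, which $L$ preserves. The morphisms $L(-1)$
provide additive inverses.
\end{proof}

\begin{lemma}\label{l:fractions}
Let $F\colon\D\to\A$ be a faithful functor, and $\R$ the class of morphisms
which it inverts. Suppose that every morphism $FX\to FY$ has the form
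$F(f)F(r)^{-1}$, with $r\colon W\to X$ in $\R$ and $f\colon W\to Y$. Then $\R$
admits a calculus of right fractions, and the induced functor $\D_{\R}\to\A$ is
fully faithful.
\end{lemma}

\begin{proof}
Axiom (RF1) is clear, and (RF3) holds with $r=1$ as $F$ is faithful. For (RF2),
write $F(s)^{-1}F(g)=F(f)F(r)^{-1}$; faithfulness gives $gr=sf$. The induced
functor is full by assumption. Passing to a common denominator shows that it is
faithful.
\end{proof}

The last lemma, used only in Section~\ref{s:functor}, is a form of Cramer's
rule for universal localisation; see Cohn~\cite[Ch.\ 7]{cohn}. We omit $L$ from
the notation.

\begin{lemma}\label{l:cramer}
Let $F\colon\D\to\A$ be an additive functor between additive categories, and
$\R$ the class of morphisms which it inverts. Then the induced functor
$\D_{\R}\to\A$ reflects isomorphisms.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:general}(c), $\D_{\R}$ is additive. Each of its morphisms has
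the form $bs^{-1}a$ with $a,b$ in $\D$ and $s\in\R$. Indeed, the generators have
this form, and
$$(b's'^{-1}a')(bs^{-1}a)=
\begin{pmatrix}0&b'\end{pmatrix}
\begin{pmatrix}s&0\\-a'b&s'\end{pmatrix}^{-1}
\begin{pmatrix}a\\0\end{pmatrix}.$$
In an additive category in which $s$ is invertible, $bs^{-1}a$ is invertible
if and only if $m=\left(\begin{smallmatrix}s&a\\b&0\end{smallmatrix}\right)$ is.
So, if $bs^{-1}a$ becomes invertible in $\A$, then $m\in\R$, and $bs^{-1}a$ is
invertible in $\D_{\R}$.
\end{proof}

\section{Properties of $\C/\G$}\label{s:properties}

By construction, $H$ induces a faithful functor $\C/\G\to\module\T$. We start
with the analogue of~\cite[Lemma 3.3]{bm2}.

\begin{lemma}\label{l:regular}
A morphism $f$ is an epimorphism (respectively, a monomorphism) in $\C/\G$ if
and only if $Hf$ is one. In particular, $f$ is regular in $\C/\G$ if and only if
$Hf$ is an isomorphism.
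\end{lemma}

\begin{proof}
Faithful functors reflect epimorphisms. Conversely, let $f$ be an epimorphism in
$\C/\G$, and let $g$ follow $f$ in a triangle. Since $gf=0$, we have $Hg=0$, so
$Hf$ is an epimorphism. For monomorphisms, use the morphism preceding $f$.
\end{proof}

The following notation will be used throughout. Given $p\colon T_1\to T_0$ in
$\T$, we put $M=\coker Hp$ and choose a triangle
\begin{equation}\label{e:cone}
T_1\xrightarrow{p}T_0\xrightarrow{c}C\xrightarrow{h}\Sigma T_1.
\end{equation}
We call $p$ a \emph{presentation} of $M$. Every object of $\module\T$ has a
presentation. If $\C$ is Krull-Schmidt, it has a right minimal one, by
Lemma~\ref{l:minimal}(c).

\begin{lemma}\label{l:cone}
\begin{enumerate}
\item[(a)] There is an exact sequence, with $\iota$ induced by $Hc$,
$$0\to M\xrightarrow{\iota}HC\xrightarrow{Hh}H\Sigma T_1
\xrightarrow{H\Sigma p}H\Sigma T_0.$$
\item[(b)] There is an exact sequence of functors on $\C$,
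$$\Hom_{\C}(\Sigma T_0,-)\to\Hom_{\C}(\Sigma T_1,-)\to\Hom_{\C}(C,-)
\to\Hom(M,H-)\to0,$$
whose third map is $f\mapsto H(f)\iota$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both come from the long exact sequences of~\eqref{e:cone}. For (b), the kernel
of $\Hom_{\C}(p,-)$ is $\Hom(M,H-)$ by~\eqref{e:yoneda}.
\end{proof}

We shall consider the condition
\begin{enumerate}
\item[(M)] $H\Sigma p$ is a monomorphism for every right minimal morphism $p$
in $\T$.
\end{enumerate}
It says that $Hh=0$ for all such $p$. In this form it is the first of the two
conditions by which Grimeland-Jacobsen~\cite[Thm.\ 1]{gj} characterise the
objects $T$ with $H$ full and dense. We now show that it is a property of the
module $E$.

\begin{proposition}\label{p:hereditary}
In the finite case, {\rm(M)} holds if and only if $E$ is a hereditary left
$\Lambda$-module.
\end{proposition}

\begin{proof}
The functor $(-)^*=\Hom_{\C}(-,T)$ is a duality from $\add T$ to the finitely
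generated projective left $\Lambda$-modules. For $T'\in\add T$, the natural map
$$\Hom_{\C}(T,\Sigma T')\to\Hom_{\Lambda}(T'^*,E),\qquad
e\mapsto(t\mapsto\Sigma t\circ e),$$
is bijective, since it is so for $T'=T$. Hence, for $p\colon T_1\to T_0$ and
$N=\coker p^*$,
$$\ker H\Sigma p\simeq\Hom_{\Lambda}(N,E).$$
Every finitely generated left $\Lambda$-module occurs as such an $N$. By
Lemma~\ref{l:minimal}(c), $p$ fails to be right minimal exactly when $pi=0$ for
a split monomorphism $i\colon T'\to T_1$ with $T'\neq0$. Under the duality, this
says that $N$ has a non-zero projective quotient, i.e.\ a non-zero projective
summand. So (M) holds if and only if $\Hom_{\Lambda}(N,E)=0$ for all finitely
generated $N$ without non-zero projective summands.

If $E$ is hereditary, the image of any map $N\to E$ is projective, hence a
summand of $N$. So (M) holds. Conversely, write a submodule of $E$ as
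$N\oplus P$, where $P$ is projective and $N$ has no non-zero projective summand.
If (M) holds, the inclusion $N\to E$ is zero, so the submodule is projective.
\end{proof}

\section{When the localisation of $\C/\G$ is $\module\Gamma$}\label{s:main}

We first prove the main result for subcategories. This requires neither
Hom-finiteness nor Serre duality.

\begin{theorem}\label{t:main}
Suppose that $\C$ is Krull-Schmidt. The following are equivalent.
\begin{enumerate}
\item[(a)] Condition {\rm(M)} holds.
\item[(b)] The class $\R$ of regular morphisms in $\C/\G$ admits a calculus of
right fractions, and $H$ induces an equivalence $(\C/\G)_{\R}\simeq\module\T$.
\item[(c)] For some ideal $\I$ of $\C$ and some class $\R'$ in $\C/\I$
admitting a calculus of right fractions, $H$ induces an equivalence
$(\C/\I)_{\R'}\simeq\module\T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). If $p$ is a right minimal presentation of $M$, then
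$\iota\colon M\to HC$ is an isomorphism by Lemma~\ref{l:cone}(a). So $H$ is
dense. Given $\varphi\colon HX\to HY$, apply this to $M=HX$. By
Lemma~\ref{l:cone}(b), there are $r\colon C\to X$ and $f\colon C\to Y$ with
$H(r)\iota=1$ and $H(f)\iota=\varphi$. Then $Hr$ is invertible and
$\varphi=H(f)H(r)^{-1}$. Now (b) follows from Lemmas~\ref{l:fractions}
and~\ref{l:regular}.

Clearly (b) implies (c). Assume (c), and let $p$ be right minimal. We adapt the
argument of~\cite[Sect.\ 4]{gj}. There is an object $X$ with $HX\simeq M$, and
the composite $HX\simeq M\xrightarrow{\iota}HC$ is the image of a right
fraction. Its numerator lifts to a morphism $f\colon W\to C$ in $\C$. Thus $Hf$
is a monomorphism with the same image as $Hc$.

By~\eqref{e:yoneda}, $c=fc'$ for some $c'\colon T_0\to W$. Since $fc'p=0$ and
$Hf$ is a monomorphism, we have $c'p=0$. Hence $c'=gc$ for some
$g\colon C\to W$, and $fgc=c$. As $\Sigma p$ is right minimal and
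$(\Sigma p)h=0$, Lemma~\ref{l:minimal} shows that $h$ is radical and $c$ is left
minimal. So $fg$ is invertible, and $Hf$ is an epimorphism. Therefore $\iota$ is
an epimorphism, and $H\Sigma p$ is a monomorphism by Lemma~\ref{l:cone}(a).
\end{proof}

\begin{proof}[Proof of Theorem~A]
For right fractions, combine Theorem~\ref{t:main} with
Proposition~\ref{p:hereditary}. For left fractions, apply the result for right
fractions to the object $\nu T$ of $\C^{\op}$, using Remark~\ref{r:duality}.
\end{proof}

\begin{example}
If $\End_{\C}(T)$ is semisimple, Theorem~A applies on both sides, whatever the
self-extensions of $T$ are. For instance, let $T$ be the simple module in the
stable module category $\C$ of $k[x]/(x^n)$, with $n\geq3$. Here $\X_T=0$.
Regular morphisms in a triangulated category are invertible, so the construction
of~\cite{bm2} returns $\C$ itself. On the other hand,
$(\C/\G_T)_{\R}\simeq\module k$.
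\end{example}

\begin{example}
The left and right versions of Theorem~A are different. Take
$\C=D^b(\coh\mathbb P^1)$ and $T=\OO\oplus k(x)$ for a rational point $x$. Then
$\Lambda$ is a path algebra of type $A_2$, and $E=\Ext^1(k(x),T)$ has dimension
two. The surjection $\OO\to k(x)$ induces an isomorphism on $\Ext^1(k(x),-)$.
So, as a left module, $E$ is the projective module $\Hom_{\C}(\OO,T)$, which is
hereditary. As a right module, it is a sum of two copies of the non-projective
simple module. Hence $\module\Gamma$ is obtained by right fractions, but cannot
be obtained through $H$ by left fractions from any quotient of $\C$.
\end{example}

\begin{example}\label{ex:all}
Every finite dimensional algebra $\Lambda$, together with any finite dimensional
bimodule $E$ on which $k$ acts centrally, occurs in the setting of Theorem~A.
Form the trivial extensions $A=\Lambda\oplus E$ and $B=A\oplus DA$. Regard $B$
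as a dg algebra with zero differential and
$$B^0=\Lambda,\qquad B^1=E,\qquad B^2=DE,\qquad B^3=D\Lambda.$$
Its perfect derived category $\C$ is Hom-finite and Krull-Schmidt. Since
$DB\simeq\Sigma^3B$ as dg modules, the Nakayama functor is a Serre functor for
$\C$. The object $T=B$ has $\End_{\C}(T)=\Lambda$ and $\Ext^1(T,T)=E$.
\end{example}

\begin{example}
The category $\C/\G_T$ need not be preabelian, even if $\Lambda=k$. Let $T=\OO$
in the bounded derived category of an elliptic curve over an algebraically
closed field, and let $x\neq y$ be closed points. The map
$q\colon\OO(x+y)\to Z=k(x)\oplus k(y)$ is a weak cokernel of $\OO\to\OO(x+y)$ in
$\C/\G_T$. If a cokernel existed, $q$ would be an epimorphism followed by a split
monomorphism. The image of $Hq$ would then be the image of an idempotent of
$\End(Z)=k\times k$ acting on $HZ=k^2$. But this image is a line, and it is not
a coordinate line since $\OO(x+y)$ has no base points.
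\end{example}

\section{Cotorsion pairs}\label{s:cotorsion}

A pair $(\T,\V)$ of subcategories is a \emph{cotorsion pair} if
$\Ext^1(\T,\V)=0$ and each object $A$ lies in a triangle
\begin{equation}\label{e:cotorsion}
V\xrightarrow{w}T_0\xrightarrow{a}A\to\Sigma V
\qquad(T_0\in\T,\ V\in\V).
\end{equation}
Fix such a pair. These triangles show that $\T$ is contravariantly finite and
that $\X=\Sigma\V$. They also show that
$\T=\{U\mid\Hom_{\C}(U,\X)=0\}$, so $\T$ is closed under extensions.
A morphism in $\G$ with domain $A$ annihilates $a$, so factors through
$\Sigma V$. Thus $\C/\G=\C/\X$, and $\Sigma$ induces an equivalence from $\C/\V$
to this category.

\begin{lemma}\label{l:bothfractions}
Every morphism $\varphi\colon HA\to HB$ can be written both as $H(s)^{-1}H(g)$
and as $H(f)H(r)^{-1}$, with $f,g,r,s$ in $\C$.
\end{lemma}

\begin{proof}
In~\eqref{e:cotorsion}, $Ha$ is a cokernel of $Hw$, as $H\Sigma V=0$. Choose
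$b\colon T_0\to B$ with $Hb=\varphi H(a)$. Then $H(bw)=0$.

Form a triangle $V\xrightarrow{bw}B\xrightarrow{s}B'\to\Sigma V$. Then $Hs$ is
invertible. As $sbw=0$, we have $sb=ga$ for some $g\colon A\to B'$. Cancelling
the epimorphism $Ha$ gives $H(s)\varphi=Hg$.

Next, write $bw=vu$ with $u\colon V\to X$, $v\colon X\to B$ and $X\in\X$, and
form a triangle
$$V\xrightarrow{\binom{w}{-u}}T_0\oplus X\xrightarrow{(a'\ \,x')}A'\to\Sigma V.$$
Since $HX=0=H\Sigma V$, the map $Ha'$ is also a cokernel of $Hw$. Both
$(a\ \,0)$ and $(b\ \,v)$ annihilate $\binom{w}{-u}$. So there are
$r\colon A'\to A$ and $f\colon A'\to B$ with $ra'=a$ and $fa'=b$. Then $Hr$ is
invertible, by uniqueness of cokernels, and $Hf=\varphi H(r)$.
\end{proof}

A functor $M\in\module\T$ is \emph{half exact} if $M(T'')\to M(U)\to M(T')$ is
exact for every triangle $T'\to U\to T''\to\Sigma T'$ with $T',U,T''\in\T$.
Let $\hex\T$ be the subcategory of such functors. It contains $HX$ for all $X$.
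The following converse is modelled on Auslander's treatment of half exact
coherent functors on abelian categories~\cite{aus}.

\begin{lemma}\label{l:halfexact}
Let $p$ be a presentation of $M\in\hex\T$. Then $\iota\colon M\to HC$ is a split
monomorphism. If $p$ is right minimal, it is an isomorphism.
\end{lemma}

\begin{proof}
Let $z\colon T''\to C$ be a right $\T$-approximation, and form a triangle
$$T_1\xrightarrow{i}U\xrightarrow{j}T''\xrightarrow{hz}\Sigma T_1.$$
Then $U\in\T$. Since $(\Sigma p)hz=0$, we have $p=qi$ for some
$q\colon U\to T_0$. The class of $q$ in
$M(U)=\Hom_{\C}(U,T_0)/p\Hom_{\C}(U,T_1)$ is sent to zero in $M(T_1)$. By half
exactness,
$$q=q'j+pt\qquad\text{for some }q'\colon T''\to T_0,\ t\colon U\to T_1.$$
Hence $e=ti$ satisfies $pe=p$ and $(\Sigma e)hz=0$. As $Hz$ is an epimorphism,
$H((\Sigma e)h)=0$.

If $p$ is right minimal then $e$ is invertible, so $Hh=0$ and $\iota$ is an
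isomorphism. In general, complete $(e,1_{T_0})$ to an endomorphism of the
triangle~\eqref{e:cone}. This gives $\gamma\colon C\to C$ with $\gamma c=c$ and
$h\gamma=(\Sigma e)h$. Then $H\gamma$ takes values in $\ker Hh=\iota(M)$, and is
the identity there.
\end{proof}

We obtain the following, which contains Theorem~C.

\begin{theorem}\label{t:cotorsion}
Let $(\T,\V)$ be a cotorsion pair in $\C$. The class $\R$ of regular morphisms
in $\C/\X$ admits a calculus of left and right fractions, and $H$ induces a
fully faithful functor
$$(\C/\X)_{\R}\to\hex\T.$$
Every object of $\hex\T$ is a direct summand of an object in the image. If $\C$
is Krull-Schmidt, or if $\T$ is rigid, the functor is an equivalence.
\end{theorem}

\begin{proof}
The first statement follows from Lemmas~\ref{l:regular}
and~\ref{l:bothfractions}, together with Lemma~\ref{l:fractions} and its dual.
Lemma~\ref{l:halfexact} gives the second statement, and gives density when $\C$
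is Krull-Schmidt. If $\T$ is rigid, then $H\Sigma T_1=0$ in Lemma~\ref{l:cone}(a),
so $\iota$ is always invertible.
\end{proof}

\begin{corollary}
In the finite case, put $\U=\{U\mid\Hom_{\C}(U,\X_T)=0\}$. If $\U$ is
contravariantly finite, then $(\C/\X_T)_{\R}\simeq\hex\U$. This holds for every
$T$ if $\C$ has finitely many indecomposable objects up to isomorphism.
\end{corollary}

\begin{proof}
The subcategory $\U$ is extension-closed, and $\Hom_{\C}(\U,X)=0$ if and only if
$X\in\X_T$. By Wakamatsu's Lemma~\cite[Sect.\ 2]{iy}, the cone of a minimal
right $\U$-approximation lies in $\X_T$. So $(\U,\Sigma^{-1}\X_T)$ is a
cotorsion pair.
\end{proof}

The finiteness assumption on $\U$ cannot be omitted. Let $T=k(x)$ in
$\C=D^b(\coh\mathbb P^1)$, and let $s\colon\OO(-n)\to\OO$ be non-zero at $x$.
All shifts of its cone lie in $\X_T$. If a composite $g\circ\Sigma s$ factors
through $X\in\X_T$, then $g$ factors through the homotopy pushout of
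$\Sigma\OO\leftarrow\Sigma\OO(-n)\to X$, which lies in $\X_T$. By this and the
dual argument, $\Sigma s$ is regular in $\C/\X_T$. Now the generic stalk of the
cohomology sheaf in degree $-1$ is a homological functor vanishing on $\X_T$.
It therefore factors through $(\C/\X_T)_{\R}$, as in Lemma~\ref{l:perp} below.
Under this functor, the endomorphisms $(\Sigma f)(\Sigma s)^{-1}$ of $\Sigma\OO$
give all rational functions defined at $x$. So $(\C/\X_T)_{\R}$ is not
Hom-finite, whereas $\hex\U$ is.

\section{When $\C/\X$ is preabelian}\label{s:preabelian}

We return to an arbitrary contravariantly finite subcategory $\T$, and let $\R$
be the class of regular morphisms in $\C/\X$. The category $(\C/\X)_{\R}$ is
additive by Lemma~\ref{l:general}(c).

\begin{lemma}\label{l:perp}
Suppose that $\Hom_{\C}(U,\X)=0$. Then morphisms with domain $U$ are the same
in $\C$, in $\C/\X$ and in $(\C/\X)_{\R}$.
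\end{lemma}

\begin{proof}
This is clear for $\C/\X$. If $f$ is regular in $\C/\X$, its two neighbours in a
triangle are zero in $\C/\X$. So $f$ is inverted by every homological functor
which vanishes on $\X$, and in particular by $\Hom_{\C}(U,-)$. Now use
Lemma~\ref{l:general}(b).
\end{proof}

\begin{theorem}\label{t:cokernels}
Suppose that $\C$ is Krull-Schmidt. The following are equivalent.
\begin{enumerate}
\item[(a)] $\rad(\T,\Sigma\T)=0$.
\item[(b)] $\C/\X$ has cokernels.
\item[(c)] $(\C/\X)_{\R}$ has cokernels.
\item[(d)] $\R$ admits a calculus of left and right fractions, and $H$ induces
an equivalence $(\C/\X)_{\R}\simeq\module\T$.
\end{enumerate}
When they hold, $\C/\X=\C/\G$, and $H$ preserves the cokernels of this category.
\end{theorem}

\begin{proof}
Assume (a). Let $g\colon T_0\to B$ be right minimal, with $T_0\in\T$ and $B$
arbitrary. If $\varepsilon\colon T'\to\Sigma T_0$, with $T'\in\T$, satisfies
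$(\Sigma g)\varepsilon=0$, then $\varepsilon$ is radical by
Lemma~\ref{l:minimal}(a), hence zero. So $H\Sigma g$ is a monomorphism. In
particular, (M) holds. Moreover, in a triangle
\begin{equation}\label{e:coker}
T_0\xrightarrow{g}B\xrightarrow{q}Z\to\Sigma T_0,
\end{equation}
the map $Hq$ is a cokernel of $Hg$. If $g$ is a minimal right
$\T$-approximation, it follows that $Z\in\X$. Thus $(\T,\Sigma^{-1}\X)$ is a
cotorsion pair, and $\C/\X=\C/\G$. Theorems~\ref{t:main} and~\ref{t:cotorsion}
now give (d), which implies (c).

To deduce (b) from (a), let $f\colon A\to B$ be any morphism. A right
$\T$-approximation of $A$ is an epimorphism in $\C/\X$, by
Lemma~\ref{l:regular}. Compose it with $f$ and remove a summand to obtain a
right minimal map $g\colon T_0\to B$. It suffices to find a cokernel of $g$.
The map $q$ in~\eqref{e:coker} is a weak cokernel of $g$ in $\C/\X$ by
Lemma~\ref{l:perp}, and an epimorphism by Lemma~\ref{l:regular}. So it is a
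cokernel, and we have seen that $H$ preserves it.

Finally, assume (b) or (c), and let $\D$ be the category concerned. Let
$\varepsilon\colon T''\to\Sigma T'$ be radical, with $T',T''\in\T$, and form a
triangle
$$T'\xrightarrow{a}U\xrightarrow{b}T''\xrightarrow{\varepsilon}\Sigma T'.$$
Lemma~\ref{l:perp} applies to $T'$, $U$ and $T''$. Hence $b$ is a weak cokernel
of $a$ in $\D$, and it is left minimal in $\D$ by Lemma~\ref{l:minimal}(b).
Let $q$ be a cokernel of $a$ in $\D$. Then $b=iq$ and $q=jb$ for some $i,j$.
Since $ijb=b$, the map $ij$ is invertible. So $b=iq$ is an epimorphism in $\D$.
As $\varepsilon b=0$, we get $\varepsilon=0$ in $\D$, and thus in $\C$ by
Lemma~\ref{l:perp}. This proves (a).
\end{proof}

Recall that a preabelian category is \emph{integral} if its epimorphisms are
stable under pullback and its monomorphisms under pushout.

\begin{corollary}\label{c:integral}
Suppose that $\C$ is Hom-finite and Krull-Schmidt with Serre duality, and that
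$\T$ is functorially finite. If $\rad(\T,\Sigma\T)=0$, then $\C/\X$ is integral.
Otherwise it is not preabelian.
\end{corollary}

\begin{proof}
The second statement is part of Theorem~\ref{t:cokernels}. For the first, apply
that theorem to both $(\C,\T)$ and $(\C^{\op},\nu\T)$; see
Remark~\ref{r:duality}. Then $\C/\X$ has kernels and cokernels, and $H$ preserves
them. So $H$ preserves pullbacks and pushouts. As $\module\T$ is abelian,
integrality follows from Lemma~\ref{l:regular}.
\end{proof}

Theorem~B is the case $\T=\add T$ of Theorem~\ref{t:cokernels} and
Corollary~\ref{c:integral}.

\begin{remark}
Condition (a) is strictly weaker than rigidity. Let $Q$ be linearly oriented of
type $A_3$, with indecomposable projective modules $P_1\subset P_2\subset P_3$.
For $T=P_1\oplus P_2\oplus\Sigma P_2\oplus\Sigma P_3$ in $D^b(\module kQ)$, the
space $\Hom(T,\Sigma T)$ is spanned by the identity of $\Sigma P_2$. So it is
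non-zero, but contains no non-zero radical morphism.

By contrast, Ogawa's condition in~\cite[Thm.\ A]{og2} asks that every object be
the cone of a morphism in $\X_T$. Applied to $\Sigma T$, it gives a triangle
$X'\to X\to\Sigma T\to\Sigma X'$ whose last map is zero. Then $\Sigma T\in\X_T$,
so $T$ is rigid. That condition governs the induced extriangulated structure,
whereas Theorem~B concerns the underlying additive category.
\end{remark}

\section{The functor $\Hom_{\C}(T,-)$ as a localisation}\label{s:functor}

In this section we are in the finite case. Let $\S$ be the class of morphisms
of $\C$ inverted by $H$, and $\Hb\colon\C_{\S}\to\module\Gamma$ the induced
functor. By Lemmas~\ref{l:general}(c) and~\ref{l:cramer}, $\Hb$ is an additive
functor which reflects isomorphisms. For rigid $T$, it is an equivalence by the
main result of~\cite{bm1}. For general $T$, morphisms in $\G_T$ can survive in
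$\C_{\S}$, and a new condition appears.

Call a module homomorphism $\varphi$ \emph{split} if
$\varphi=\varphi\chi\varphi$ for some $\chi$. Equivalently, its kernel and image
are direct summands. Consider the condition
\begin{enumerate}
\item[(S)] $H\Sigma p$ is split for every morphism $p$ in $\add T$.
\end{enumerate}
Since $H\Sigma p\simeq Hp\otimes_{\Lambda}E$, this depends only on the bimodule
$E$. It holds if $\Lambda$ is semisimple. It also holds if $E$ is a direct sum of
bimodules $N\otimes_kN'$, with $N$ a left module and $N'$ a right module.

\begin{proposition}\label{p:necessary}
If $\Hb$ is an equivalence, then $H$ is dense and {\rm(S)} holds.
\end{proposition}

\begin{proof}
Density is clear. Given $p$, consider the functors
$$A=\coker\Hom_{\C}(\Sigma p,-),\qquad B=\coker\Hom_{\Gamma}(H\Sigma p,H-)$$
on $\C$, and the map $\alpha\colon A\to B$ given by $H$.
Lemma~\ref{l:cone}(b) gives an exact sequence
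$0\to A\to\Hom_{\C}(C,-)\to\Hom_{\Gamma}(M,H-)\to0$. Its pushout along $\alpha$
is an exact sequence
$$0\to B\to F\to\Hom_{\Gamma}(M,H-)\to0.$$
The outer terms invert $\S$, hence so does $F$. As $\Hb$ is an equivalence, the
sequence comes from an exact sequence of additive functors on $\module\Gamma$
ending in $\Hom_{\Gamma}(M,-)$. By Yoneda's Lemma it splits.

Thus $\alpha$ extends to $\beta\colon\Hom_{\C}(C,-)\to B$. Let
$\psi\colon H\Sigma T_1\to HC$ represent $\beta(1_C)$. The element $\beta(h)$ of
$B(\Sigma T_1)$ is represented by $H(h)\psi$, by naturality. It is also
represented by the identity, since $\beta$ extends $\alpha$. So
$1=H(h)\psi+\chi H(\Sigma p)$ for some $\chi$. Composing with $H\Sigma p$ gives
$H\Sigma p=H(\Sigma p)\chi H(\Sigma p)$.
\end{proof}

For the converse, we use the following construction. Assume (S), let $X$ be an
object, and let $p$ be a presentation of $M=HX$. By Lemma~\ref{l:cone}(b), there
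is a map $x\colon C\to X$ with $H(x)\iota=1$. Write
$$H\Sigma T_1=K\oplus I,\qquad K=\ker H\Sigma p.$$
Then $(Hx,Hh)$ identifies $HC$ with $HX\oplus K$, by Lemma~\ref{l:cone}(a).
Suppose we are given a morphism $j\colon W\to\Sigma T_1$ in $\C_{\S}$ such that
$\Hb j$ is an isomorphism onto $I$. Then
\begin{equation}\label{e:sigma}
\sigma=\begin{pmatrix}x&0\\h&j\end{pmatrix}\colon
C\oplus W\to X\oplus\Sigma T_1
\end{equation}
is inverted by $\Hb$, and so is an isomorphism in $\C_{\S}$.

\begin{lemma}\label{l:faithful}
If {\rm(S)} holds and $\Hb$ is full and dense, then $\Hb$ is faithful.
\end{lemma}

\begin{proof}
Let $u\colon X\to Y$ in $\C_{\S}$ satisfy $\Hb u=0$. By assumption, a morphism
$j$ as above exists.

We claim that $ux$ factors through $h$ in $\C_{\S}$. By Lemmas~\ref{l:cone}(b)
and~\ref{l:general}(a), localisation gives a natural transformation
$$\eta\colon\Hom_{\Gamma}(M,\Hb-)\to\coker\Hom_{\C_{\S}}(h,-)$$
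of functors on $\C_{\S}$, sending $\iota$ to the class of $1_C$. By naturality,
the class of $ux$ is $\eta(\Hb(ux)\iota)=0$. So $ux=vh$ for some $v$, as
claimed.

By (S), $\Hb((\Sigma p)j)$ is a split monomorphism. As $\Hb$ is full and
reflects isomorphisms, $(\Sigma p)j$ has a left inverse $r$ in $\C_{\S}$. Put
$v'=v-vjr(\Sigma p)$. Then $v'h=ux$ and $v'j=0$, so
$\begin{pmatrix}u&-v'\end{pmatrix}\sigma=0$. Since $\sigma$ is invertible,
$u=0$.
\end{proof}

\begin{theorem}\label{t:functor}
In the finite case, suppose that one of the following holds.
\begin{enumerate}
\item[(i)] $E$ is a hereditary left $\Lambda$-module.
\item[(ii)] The indecomposable summands of $T$ can be listed, up to isomorphism,
as $U_1,\dots,U_n$, with $\Ext^1(U_a,U_b)=0$ whenever $a\geq b$.
\end{enumerate}
Then $\Hb\colon\C_{\S}\to\module\Gamma$ is an equivalence if and only if $H$ is
dense and {\rm(S)} holds. In case {\rm(i)}, $H$ is always dense.
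\end{theorem}

\begin{proof}
By Proposition~\ref{p:necessary} and Lemma~\ref{l:faithful}, it is enough to
show that $\Hb$ is full when $H$ is dense and (S) holds. In case (i), (M) holds,
and the first paragraph of the proof of Theorem~\ref{t:main} shows that $\Hb$ is
always full and dense.

In case (ii), put $\T_m=\add(U_1\oplus\dots\oplus U_m)$. We show by induction on
$m$ that every $\varphi\colon HX\to HY$ lifts to a morphism $X\to Y$ in
$\C_{\S}$, provided that $HX$ has a presentation $p\colon T_1\to T_0$ with
$T_0\in\T_m$. For $m=0$ we have $HX=0$, and there is nothing to prove.

Let $m>0$. The module $I$ embeds in $H\Sigma T_0$, so it vanishes at $U_a$ for
$a\geq m$. It is therefore a quotient of $HT'$ for some $T'\in\T_{m-1}$. By
density, there is an object $W$ with $HW\simeq I$. By induction, the composite
$HW\simeq I\subseteq H\Sigma T_1$ lifts to a morphism $j$ in $\C_{\S}$. So we
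have the isomorphism~\eqref{e:sigma}. Let $t\colon X\to C$ be the corresponding
component of $\sigma^{-1}$. Since $\Hb(\sigma)\binom{\iota}{0}=\binom10$, we
have $\Hb t=\iota$. By Lemma~\ref{l:cone}(b), $\varphi=H(f)\iota$ for some
$f\colon C\to Y$, and then $\varphi=\Hb(ft)$.
\end{proof}

Condition (ii) holds for every object of $D^b(\module kQ)$, where $Q$ is a Dynkin
quiver. Indeed, if $X,Y$ are indecomposable and $\Ext^1(X,Y)\neq0$, then
$\Hom(Y,\tau X)\neq0$, so $Y$ lies strictly to the left of $X$ in the
Auslander-Reiten quiver. We have not been able to decide whether the converse of
Proposition~\ref{p:necessary} holds for every $T$ in every $\C$.

We finish by noting that the conclusions of~\cite{bm1} and~\cite{bm2} become
independent once rigidity is dropped. First, let $Q$ be a Dynkin quiver with at
least one arrow, and take $T=kQ$ in the orbit category
$D^b(\module kQ)/\Sigma$. This category is triangulated by~\cite{keller}, and
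is also considered in~\cite{gj}. Here $E\simeq\Lambda$ is hereditary on both
sides, so Theorem~A applies. But a non-zero radical map between projective
modules is not split. So (S) fails, and $\Hb$ is not an equivalence.

Second, let $\Lambda$ be a product of two path algebras of type $A_2$. Let $N$
be the non-projective simple left module over the first factor, and $N'$ the
non-projective simple right module over the second. Realise $E=N\otimes_kN'$ as
in Example~\ref{ex:all}. Then (S) and (ii) hold. Every indecomposable
$\Gamma$-module is projective or injective, so has the form $HT'$ or $H\nu T'$
with $T'\in\add T$. Hence $\Hb$ is an equivalence by Theorem~\ref{t:functor}.
But $E$ is hereditary on neither side. By Theorem~A, this localisation cannot be
computed by left fractions, or by right fractions, in any quotient of $\C$.

\end{document}
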